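\documentclass[12pt,reqno]{amsart}
\usepackage{a4,amsmath,amssymb}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\sH}{\mathsf H}\newcommand{\sC}{\mathsf C}
\newcommand{\sR}{\mathsf R}\newcommand{\sP}{\mathsf P}
\newcommand{\p}{\mathsf p}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

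\title[Fibred partial collapsing and small eigenvalues]
{Fibred partial collapsing and the small eigenvalues of the Hodge-de Rham operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We glue two manifolds along their boundary. One of them fibres over a closed
manifold $B$, and we shrink its fibres, so that a conical singularity forms
along $B$. We determine the limit spectrum of the Hodge-de Rham operator, with no
assumption on the topology or the spectrum of the link. We also give the exact
order and the leading constant of every eigenvalue which tends to zero. When $B$
is a point, this sharpens the theorem of Ann\'e and Takahashi on partial
collapsing and answers their question on the number of small eigenvalues.

\medskip\noindent
R\'esum\'e. Nous d\'eterminons le spectre limite de l'op\'erateur de Hodge-de
Rham lorsqu'une singularit\'e conique se forme le long d'une vari\'et\'e
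compacte, sans hypoth\`ese sur la base du c\^one, et nous donnons un
\'equivalent de chaque petite valeur propre.
\end{abstract}

\maketitle

\section{Introduction.}

When Riemannian metrics degenerate, the spectrum of the Hodge-de Rham operator
remembers some of the topology which is lost. This is best understood for
adiabatic limits of bundles with closed fibres, where the {\it small
eigenvalues}, the positive ones which tend to $0$, are described by the Leray
spectral sequence (\cite{MM}, \cite{Dai}, \cite{Fo}, see also \cite{Lo}).
Degenerations which create a conical point have been studied in \cite{McD},
\cite{See}, \cite{Maz} and \cite{Row}.

Our starting point is the work of Ann\'e and Takahashi \cite{AT}, who shrink one
of two manifolds glued along their boundary. They prove that the positive limit
values form the positive spectrum of an extension $\Delta_{1,W}$ on the conical
space, where $W$ is defined by a boundary problem on the shrinking part. They
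compute the multiplicity of the limit value $0$, and they ask how many small
eigenvalues there are. Guillarmou and Sher \cite{GS} count them in odd dimension,
under a spectral gap condition on the link, but the values of these eigenvalues
remain as an undetermined term in their formula for the analytic torsion. For
non-isolated singularities, Albin, Rochon and Sher \cite{ARS2} construct the
resolvent uniformly when a fibred hypersurface is pinched. They need a spectral
gap and a flat bundle of coefficients which is acyclic on the links. This
excludes ordinary differential forms, and there are then no small eigenvalues.

We treat isolated and non-isolated singularities together, with no hypothesis
of this kind, and we find the asymptotics of all the small eigenvalues.

\subsection{Set up.}

Manifolds are oriented and forms are real. Let $M=M_1\cup_Y M_2$ be a closed
manifold cut along a hypersurface $Y$. We suppose that $\pi:M_2\to B$ is a fibre
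bundle over a closed connected manifold. Its fibre $Z$ is compact, of dimension
$m=n+1\geq2$, with boundary $\Sigma$. Thus $Y$ fibres over $B$ with fibre
$\Sigma$. Fix a metric $g_B$ on $B$, a horizontal distribution on $Y$ and a
smooth family $h$ of metrics on the fibres of $Y$. Put
$$
X=M_1\cup\big((0,1]_r\times Y\big),\qquad
\wt M_2=M_2\cup\big([1,\infty)_\rho\times Y\big).
$$
We give $X$ a smooth metric $g_1$ equal to $\pi^*g_B+dr^2+r^2h$ for $r\le1$. We
give $\wt M_2\to B$ a horizontal distribution, pulled back from $Y$ for
$\rho\ge1$, and a smooth family $g_2$ of metrics on its fibres $\wt Z$, equal to
$d\rho^2+\rho^2h$ for $\rho\geq1$.

For $0<\eps<1$, the metrics $g_1$ and $\pi^*g_B+\eps^2g_2$ agree on the {\it neck}
$\{\eps\le r\le1\}$ under the identification $r=\eps\rho$. They define a smooth
metric $g_\eps$ on
$$M_\eps=M_1\cup\big([\eps,1]\times Y\big)\cup M_2\cong M .$$
We denote by $\Delta_\eps$ its Hodge-de Rham operator, and we write
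$L=|\log\eps|$. The situation of \cite{AT} is the case where $B$ is a point.

\subsection{Results.}

The cohomology groups of the fibres form flat bundles over $B$. Let
$$K^k=\Im\big(H^k(Z)\to H^k(\Sigma)\big).$$
By Poincar\'e duality, $K^{n-k}$ is the annihilator of $K^k$. The limit operator
has two parts.

The first one, $\Delta_V$, acts on $X$. It is the Laplacian of the $L^2$ de Rham
complex with Cheeger's ideal boundary condition $V=K^{n/2}$, where $V=0$ if $n$
is odd. It is defined in Section \ref{onX}.

The second one, $\Delta_E$, acts on forms on $B$ with values in a graded flat
bundle $E$. This bundle is the sum of the
\begin{equation}\label{defE}
E^k=\begin{cases}
H^k(Z,\Sigma)& \text{if } k<m/2,\\
\Im\big(H^k(Z,\Sigma)\to H^k(Z)\big)&\text{if } k=m/2,\\
H^k(Z)&\text{if } k>m/2,
\end{cases}
\end{equation}
and, if $m$ is even, of two more bundles, both placed in degree $m/2$:
$$E^+=K^{m/2},\qquad E^-=H^{m/2-1}(\Sigma)/K^{m/2-1}.$$
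The metric of $E^k$ is that of the $L^2$-harmonic forms on $\wt Z$, and the
metric of $E^\pm$ is induced by $h$, see Section \ref{onB}.

\begin{theo}\label{A}
The operator $\Delta_0=\Delta_V\oplus\Delta_E$ has discrete spectrum. For every
degree $q$ and every $N$, the $N$-th eigenvalue of $\Delta_\eps$ on $q$-forms
converges, as $\eps\to0$, to the $N$-th eigenvalue of $\Delta_0$ in degree $q$.
Moreover, with the transplantation operators $I_\eps$ of Section \ref{limit},
$$\big\|(1+\Delta_\eps)^{-1}-I_\eps(1+\Delta_0)^{-1}I_\eps^*\big\|\to0 .$$
\end{theo}

To describe the small eigenvalues, we give each part of $\Delta_0$ a
{\it weight}, which is a function of $\eps$:
$$
1\ \text{ for } X,\qquad \eps^{m/2-k}\ \text{ for } E^k,\qquad
L^{\pm1/2}\ \text{ for } E^\pm .
$$
A {\it rate} is a quotient of two weights which tends to $0$. In Section
\ref{sequence} we define a spectral sequence $(\sP_\gamma,d_\gamma)$, indexed by
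the rates $\gamma$, which depends only on $M$ and $\pi$ and converges to $H^*(M)$.
Its first page is $\Ker\Delta_0$. Each page is a subquotient of $\Ker\Delta_0$,
and so carries an inner product.

\begin{theo}\label{B}
The small eigenvalues of $\Delta_\eps$ on coexact $q$-forms are, with
multiplicity,
$$\big(\mu^2+o(1)\big)\,\gamma(\eps)^2,$$
where $\gamma$ runs over the rates and $\mu$ over the non-zero singular values of
$d_\gamma:\sP^q_\gamma\to\sP^{q+1}_\gamma$. In particular, the number of
eigenvalues of each order does not depend on the metrics.
\end{theo}

Thus the possible orders are the $\eps^j$, $1\le j\le 2m$, if $m$ is odd. If $m$
is even, they are $L^{-1}$, $L^{-2}$ and the $\eps^{2j}L^i$ with $1\le j\le m$ and
$|i|\le1$. For an isolated singularity the result is explicit.

\begin{coro}\label{C}
Let $B$ be a point and $K_1^p=\Im(H^p(M_1)\to H^p(\Sigma))$. For $p<n/2$, there
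are exactly
$$\nu_p=\dim K_1^p-\dim(K_1^p\cap K^p)$$
small eigenvalues on coexact $p$-forms. They satisfy
$$
\lambda_j(\eps)\sim c_j\,\eps^{\,n-1-2p}\quad\text{if } p<\tfrac{n-1}2,\qquad
\lambda_j(\eps)\sim \frac{c_j}{|\log\eps|}\quad\text{if } p=\tfrac{n-1}2 .
$$
The $c_j$ are the non-zero eigenvalues of a quadratic form $Q$ on $H^p(M_1)$,
which we identify with the kernel of $\Delta_V$ in degree $p$. In the first case,
$Q(a)$ is the squared norm of the coboundary of $a|_\Sigma$ in
$E^{p+1}=H^{p+1}(Z,\Sigma)$. In the second, it is the squared distance from
$a|_\Sigma$ to $K^p$ in $H^p(\Sigma)$.

There is no small eigenvalue on coexact $\frac n2$-forms. For $p>n/2$, the small
eigenvalues on coexact $p$-forms are those of degree $n-p$.
\end{coro}

\subsection{Comments.}

\subsubsection{}
If $B$ is a point, then $\Delta_E=0$ and Theorem \ref{A} gives the limit spectrum
found in \cite{AT}. It shows that the positive spectrum of $\Delta_{1,W}$ is that
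of $\Delta_V$, so it depends on $M_2$ only through $K^{n/2}$. Corollary \ref{C}
evaluates up to $o(1)$ the sum of the logarithms of the small eigenvalues which
occurs in \cite{GS}. If $\dim B>0$ and $E\neq0$, the shrinking part contributes
infinitely many positive limit values.

\subsubsection{}
By Dodziuk's comparison theorem \cite{Do}, the number and the orders of the small
eigenvalues are the same for any family of metrics uniformly quasi-isometric to
$g_\eps$. This applies to the metrics $dx^2+(x^2+\eps^2)h+\pi^*g_B$ used in
\cite{McD} and \cite{ARS2}. We do not estimate the speed of convergence to the
positive limit values. Nor do we treat links which are themselves singular, as
proposed in \cite{Maz}.

\subsubsection{}
We work with the operator $d$ and the wedge product, which do not depend on the
metric. This is what allows the links to vary along $B$. Several ideas are
borrowed. The analysis on cones and the ideal boundary conditions are due to
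Cheeger \cite{Ch}, and were extended to stratified spaces in \cite{ALMP}. The
notions of convergence are those of \cite{KS}, and the compactness proof is a
form of the div-curl lemma \cite{Mu}. Computing $d$ on projected test forms is
the method of \cite{HS}, which is combined with filtered complexes in \cite{LNV}.
For cusp degenerations, small eigenvalues are related to an exact sequence in
\cite{ARS1}.

\section{The de Rham complexes of the limit spaces.}

\subsection{Forms on a fibre bundle.}\label{fibre}

On $Y$, on $\wt M_2$ and on the neck, forms split according to their vertical
degree, where $dr$ and $d\rho$ count as vertical. We write $\omega^{[k]}$ for the
component of vertical degree $k$, $d^v$ for the differential along the fibres,
and $\omega|_Y$ for the pull-back to $Y$.

Let $\tau_k\Omega$ be the complex of smooth forms $\omega$ such that $\omega$ and
$d\omega$ have vertical degree at most $k$. It does not depend on the horizontal
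distribution. If $\omega\in\tau_k\Omega$, then $d^v\omega^{[k]}=0$, and the class
of $\omega^{[k]}$ is a form on $B$ with values in the $k$-th cohomology of the
fibre. This map intertwines $d$ and the flat differential. By a partition of
unity on $B$,
$$
\tau_k':=\big(\tau_k\Omega(M_2)\big)\big|_Y
=\{\alpha\in\tau_k\Omega(Y)\mid \text{the class of }\alpha^{[k]}
\text{ has values in }K^k\}.
$$

Local trivializations over a ball of $B$ are always taken independent of $r$ and
$\rho$ on the ends. In such a trivialization, $g_\eps$ is equivalent to a product
metric on $\{r\le 1\}\cup M_2$, uniformly in $\eps$. Indeed, changing the
horizontal distribution changes a horizontal lift by a vertical vector of length
$O(\eps)$ on $M_2$ and $O(r)$ on the neck.

We shall use the following {\it reduction to a point}. A morphism of complexes of
fine sheaves on $B$ induces an isomorphism on the cohomology of global sections if
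it does so on the stalks. For the complexes below, the Poincar\'e homotopy in the
base variable of a trivialization reduces the computation of the stalks to the
case where $B$ is a point. We use the homotopy averaged over the centre of the
contraction, which is bounded on $L^2$ \cite{IL}.

\subsection{Forms on a cone.}\label{cone}

Consider one fibre $(0,1)\times\Sigma$, with the metric $dr^2+r^2h$. For
$u=\alpha+dr\wedge\beta$, put
$$
Gu=G_\Sigma\alpha-dr\wedge G_\Sigma\beta,\qquad
G_\Sigma=d_\Sigma^*\Delta_\Sigma^{-1},
$$
with $G_\Sigma=0$ on harmonic forms. Let $\p u=f+dr\wedge e$, where $f(r)$ and
$e(r)$ are the harmonic parts of $\alpha(r)$ and $\beta(r)$. Since $G$ lowers the
degree on $\Sigma$ by one, we have on every interval of $r$
\begin{equation}\label{homot}
dG+Gd=1-\p,\qquad \|r^{-1}Gu\|\le C\|u\| .
\end{equation}
Moreover $\p\,du=dr\wedge f'$. If $f$ has degree $k$ and $s=n-2k$, then
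$\|f\|^2=\int|f(r)|^2r^s\,dr$, where $|\cdot|$ is the norm of $L^2(\Sigma)$. The
Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
|f(r_1)-f(r_0)|^2\le \|du\|^2_{L^2(r_0<r<r_1)}\int_{r_0}^{r_1}r^{-s}\,dr .
\end{equation}

\subsection{The complex on $X$.}\label{onX}

Put $\cT=\tau_{(n-1)/2}\Omega(Y)$ if $n$ is odd, and $\cT=\tau'_{n/2}$ if $n$ is
even. Let $\cD$ be the complex of smooth forms on $X$ which are pull-backs of
elements of $\cT$ near $r=0$. These forms are in $L^2$. We define $d_V$ as the
closure of $d$ on $\cD$, and $\Delta_V=(d_V+d_V^*)^2$. By Friedrichs mollifiers,
$\Dom d_V$ contains every compactly supported $u$ with $u,du\in L^2$.

Let also $\cC=\{\omega_1\in\Omega(M_1)\mid \omega_1|_Y\in\cT\}$. We embed $\cC$ in
$\Dom d_V$ by extending $\omega_1$ to the form $\wt\omega_1$ equal to the
pull-back of $\omega_1|_Y$ for $r<1$. The next proposition is in substance due to
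\cite{Ch} and \cite{ALMP}. We prove it in the form that we need.

\begin{pro}\label{dV}
{\rm(a)} Let $u,v\in L^2(X)$ have degrees $q$ and $q+1$. Then $u\in\Dom d_V$ and
$d_Vu=v$ if and only if
\begin{equation}\label{stokes}
\int v\wedge\phi=(-1)^{q+1}\int u\wedge d\phi
\end{equation}
for all $\phi\in\cD$. In particular $d_V^*=\pm *d_V*$, with the usual sign.

{\rm(b)} The inclusion $\cC\to\Dom d_V$ induces an isomorphism in cohomology.
\end{pro}

\begin{proof}
(a) For $\alpha,\alpha'\in\cT$ we have $\int_Y\alpha\wedge\alpha'=0$. This follows
from the vertical degrees if $n$ is odd, and from the isotropy of $V$ if $n$ is
even. So \eqref{stokes} holds for $u\in\cD$, and then for $u\in\Dom d_V$.

Conversely, the condition is stable under multiplication of $u$ by smooth
functions which come from $B$ near $r=0$. We may therefore suppose that $u$ is
supported in $\{r<1\}$, over a small ball of $B$. Embed this ball in a flat torus
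and use a product metric. The partial sums of the Fourier series of $u$ converge
in the graph norm, and the coefficients satisfy the condition on the cone over
$\Sigma$. So we may suppose that $B$ is a point.

Let $\chi_\delta(r)$ vanish for $r\le\delta$ and equal $1$ for $r\ge2\delta$, with
$|d\chi_\delta|\le2/\delta$. By \eqref{homot}, the forms
$\chi_\delta G\,du+d(\chi_\delta Gu)$ converge to $(1-\p)u$ in the graph norm as
$\delta\to0$. The closed forms $\chi_\delta\,dr\wedge e$ converge to $dr\wedge e$.
It remains to approximate $f$.

If $s>0$, then $f(\max(r,\delta))\to f$ in the graph norm by \eqref{CS}, and these
forms are constant near $r=0$, with values in $\cT$. If $s\le0$, then $f(0)$
exists by \eqref{CS}. For $s<0$ it is zero, because $f\in L^2(r^sdr)$. For $s=0$,
take $\phi=(1-\chi_{1/4})a$ in \eqref{stokes}, with $a\in V$ harmonic. We find
that $f(0)$ annihilates $V$, so it belongs to $V$, and we can subtract
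$(1-\chi_{1/4})f(0)\in\cD$. Once $f(0)=0$, \eqref{CS} gives $|f(r)|^2=o(r^{1-s})$.
Hence $\chi_\delta f\to f$ in the graph norm.

(b) Let $\cA$ be the complex of the restrictions to $\{r<1\}$ of the elements of
$\Dom d_V$. The restriction maps $\cC\to\cT$ and $\Dom d_V\to\cA$ are onto. Their
kernels are the smooth and the $L^2$ relative complexes of $M_1$, which both
compute $H^*(M_1,Y)$. By the five lemma it suffices to consider $\cT\to\cA$, and
we can reduce to a point. Then $G$ and $\p$ preserve $\cA$, so $\cA$ and $\p\cA$
have the same cohomology. In $\p\cA$, every $dr\wedge e$ is exact: a primitive is
$-\int_r^1e$ if $s>0$, and $\int_0^re$ if $s\le0$. The closed $f$ are the
constants in $\bigoplus_{k<n/2}H^k(\Sigma)\oplus V$. This is the cohomology of
$\cT$.
\end{proof}

\subsection{The complex on $B$.}\label{onB}

By \cite[Theorem 1.A]{HHM}, the space of $L^2$-harmonic $k$-forms on the
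asymptotically conical manifold $\wt Z$ is isomorphic to the space $E^k$ of
\eqref{defE}. An isomorphism is obtained as follows. Represent a class by a closed
form on $Z$, with zero pull-back to $\Sigma$ if $k\le m/2$. Extend it to the end by
pull-back, which gives a closed $L^2$ form, and take its harmonic part.

This map is well defined, as one sees by cutting off a primitive at infinity,
logarithmically if $k=m/2$. It is injective for $k\geq m/2$, because the class of
the restriction to $Z$ is preserved, and then for $k<m/2$ by Poincar\'e duality.
So it is bijective by dimension.

We give $E^k$ the resulting metric. It is smooth: in a trivialization, it is the
quotient metric on a fixed subquotient of a Hilbert space whose inner product
varies smoothly. We realize $E^+$ by the harmonic forms on $\Sigma$ with class in
$K^{m/2}$. We realize $E^-$ by the forms $\frac{dr}r\wedge\zeta$, with $\zeta$
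harmonic on $\Sigma$ and orthogonal to $K^{m/2-1}$. Both carry the norm of
$L^2(\Sigma)$.

Let $d_E$ be the closure of the flat differential of $\Omega(B;E)$, and let
$\Delta_E=(d_E+d_E^*)^2$. The Hodge star exchanges $E^k$ and $E^{m-k}$, as well as
$E^+$ and $E^-$. The wedge pairing of these bundles is the Poincar\'e pairing of
$Z$ or of $\Sigma$, which is flat. So the analogue of Proposition \ref{dV}(a) holds
for $d_E$, with test forms in $\Omega(B;E)$. We put
$$\cH_0=L^2(X)\oplus L^2\Omega(B;E),\qquad d_0=d_V\oplus d_E .$$

\section{Notations and tools.}

\subsection{Limit problem.}\label{limit}

If $m$ is even, let $\cH_{\log}$ be the space of forms
$u^++\frac{dr}r\wedge u^-$, where $u^+$ and $u^-$ are $L^2$ forms on $Y$ of pure
vertical degrees $\frac m2$ and $\frac m2-1$. Its squared norm is
$\|u^+\|^2+\|u^-\|^2$. If $m$ is odd, let $\cH_{\log}=0$. Put
$$\cH=L^2(X)\oplus L^2(\wt M_2,\pi^*g_B+g_2)\oplus\cH_{\log}.$$
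By Section \ref{onB}, $\cH_0$ is a closed subspace of $\cH$. Let $P$ be the
orthogonal projection onto it. We define $I_\eps:\cH\to L^2(M_\eps)$ on each
summand as follows.
\begin{itemize}
\item A form on $X$ is restricted to $M_1\cup\{r\ge\eps\}$.
\item A form on $\wt M_2$ of vertical degree $k$ is restricted to
$M_2\cup\{\rho\le1/\eps\}$ and multiplied by $\eps^{k-m/2}$.
\item An element of $\cH_{\log}$ is restricted to the neck and multiplied by
$L^{-1/2}$.
\end{itemize}
The result is extended by zero. Each of the three maps is a contraction, and
$I_\eps$ commutes with the Hodge star. We have
$\langle I_\eps u,I_\eps v\rangle\to\langle u,v\rangle$ for all $u,v\in\cH$, as one
checks on compactly supported forms. In Theorem \ref{A}, $I_\eps$ is restricted to
$\cH_0$.

Along a sequence $\eps\to0$, we write $u_\eps\to u$ if $\|u_\eps-I_\eps u\|\to0$.
We write $u_\eps\wto u$ if $u_\eps$ is bounded and $I_\eps^*u_\eps$ converges weakly
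to $u$. As in a fixed Hilbert space, bounded sequences have weakly convergent
subsequences, and weak convergence together with convergence of the norms implies
strong convergence. If $u_\eps\wto u$ and $v_\eps\to v$, then
$\langle u_\eps,v_\eps\rangle\to\langle u,v\rangle$ and
$\int u_\eps\wedge v_\eps\to\int u\wedge v$. The wedge pairing on $\cH$ is the one
defined by its inner product and its Hodge star.

Let $\cN\subset\cH$ be the closed subspace spanned by the forms
\begin{enumerate}
\item[(i)] $d^v\phi$, for $\phi$ smooth with compact support in $\wt M_2$;
\item[(ii)] $d^v\zeta\in\cH_{\log}$, for $\zeta\in\Omega(Y)$ of vertical degree
$\frac m2-1$;
\item[(iii)] $\frac{dr}r\wedge\zeta^{[m/2-1]}\in\cH_{\log}$, for
$\zeta\in\tau'_{m/2-1}$.
\end{enumerate}
The Hodge decompositions of $\wt Z$ and of $\Sigma$, and the duality between
$K^{m/2}$ and $K^{m/2-1}$, give the orthogonal sum
\begin{equation}\label{decomp}
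\cH=\cH_0\oplus\cN\oplus *\cN .
\end{equation}
Hence $\cH_0\oplus\cN$ is the annihilator of $\cN$ for the wedge pairing, and
\begin{equation}\label{pairing}
\int u\wedge v=\int Pu\wedge Pv\qquad\text{for } u,v\in\cH_0\oplus\cN .
\end{equation}

\subsection{Test forms.}\label{test}

Put $\cS=\tau_{m/2-1}\Omega(Y)$ if $m$ is even, so that $\cS=\cT$, and $\cS=0$ if
$m$ is odd. Let $\cF$ be the Mayer-Vietoris complex of the triples
$\omega=(\omega_1,\beta,\omega_2)$ with
$$
\omega_i\in\Omega(M_i),\qquad\beta\in\cS,\qquad \omega_2|_Y-\omega_1|_Y\in\cS .
$$
The degree of $\beta$ is one less than that of $\omega_i$, and
$$d\omega=(d\omega_1,\ \omega_2|_Y-\omega_1|_Y-d\beta,\ d\omega_2).$$
The triples with $\beta=0$ and $\omega_1|_Y=\omega_2|_Y$ form a subcomplex with
acyclic quotient, so $\cF$ computes $H^*(M)$.

Let $t=\log r/\log\eps$. We define $J_\eps\omega$ to be $\omega_i$ on $M_i$, and
$$J_\eps\omega=(1-t)\,\omega_1|_Y+t\,\omega_2|_Y+dt\wedge\beta$$
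on the neck. The tangential traces match, so $J_\eps\omega\in\Dom d$, and
$dJ_\eps=J_\eps d$.

For each weight $w$, the table below defines a subcomplex $\cF_w\subset\cF$, a map
$\sigma_w:\cF_w\to\cH$, and the smooth model $\cC_w\subset\cH_0$ of the part of
weight $w$ of the limit complex. Here $\tau_k$ stands for $\tau_k\Omega(M_2)$, and
$\wt\omega_2$ is the extension of $\omega_2$ to $\wt M_2$ by the pull-back of
$\omega_2|_Y$. The weights $L^{\pm1/2}$ occur only for $m$ even.
{\small
$$
\renewcommand{\arraystretch}{1.45}
\begin{array}{l|l|l|l}
w&\text{conditions for }\cF_w&\sigma_w\omega&\cC_w\\ \hline
\eps^{\frac m2-k},\ k<\frac m2&
\omega_1=\beta=\omega_2|_Y=0,\ \omega_2\in\tau_k&\wt\omega_2^{[k]}&\Omega(B;E^k)\\
L^{-1/2}&\omega_1=0,\ \omega_2\in\tau_{m/2-1}&
-\frac{dr}r\wedge\beta^{[m/2-1]}&\Omega(B;E^-)\\
1,\ m\text{ odd}&\omega_2\in\tau_{n/2}&\wt\omega_1&\cC\\
1,\ m\text{ even}&\omega_2\in\tau_{m/2},\ \omega_2|_Y\in\cS&
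\wt\omega_1\oplus\wt\omega_2^{[m/2]}&\cC\oplus\Omega(B;E^{m/2})\\
L^{1/2}&\omega_2\in\tau_{m/2}&(\omega_2|_Y)^{[m/2]}&\Omega(B;E^+)\\
\eps^{\frac m2-k},\ k>\frac m2&\omega_2\in\tau_k&\wt\omega_2^{[k]}&\Omega(B;E^k)
\end{array}
$$}%
We order the functions $\eps^aL^c$ by $w'<w$ if $w'/w\to0$. The $\cF_w$ form an
increasing filtration, whose last term, for $k=m$, is $\cF$. We write $\cF_{<w}$
for the sum of the $\cF_{w'}$ with $w'<w$.

\begin{lem}\label{symbol}
{\rm(a)} If $\omega\in\cF_w$, then
$w^{-1}J_\eps\omega\to\sigma_w\omega\in\cH_0\oplus\cN$.

{\rm(b)} The map $P\sigma_w:\cF_w/\cF_{<w}\to\cC_w$ is a surjective morphism of
complexes, and it induces an isomorphism in cohomology.
\end{lem}

\begin{proof}
(a) A fixed form of vertical degree $j$ on $M_2$ has norm $O(\eps^{m/2-j})$ for
$g_\eps$. A form of vertical degree $j$ on $Y$, pulled back to the neck, has its
squared norm multiplied by $\int_\eps^1r^{n-2j}dr$. So its norm is $O(1)$,
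$O(L^{1/2})$ or $O(\eps^{m/2-j})$, according as $j<\frac m2$, $j=\frac m2$ or
$j>\frac m2$. For $\alpha\in\cS$, since $t=|\log r|/L$, we have on the neck
$$
\|t\alpha\|=O(L^{-1}),\qquad
\Big\|dt\wedge\alpha+L^{-1}\frac{dr}r\wedge\alpha^{[m/2-1]}\Big\|=O(L^{-1}).
$$
In each line of the table, these estimates give
$\|J_\eps\omega-w\,I_\eps\sigma_w\omega\|=o(w)$. The components of $\sigma_w\omega$
outside $L^2(X)$ are closed along the fibres, and $(\omega_2|_Y)^{[m/2]}$ has its
class in $K^{m/2}$. Hence $\sigma_w\omega\in\cH_0\oplus\cN$.

(b) By (a), $\sigma_w$ vanishes on $\cF_{<w}$. Outside $L^2(X)$, $P\sigma_w\omega$
is the fibrewise cohomology class of $\sigma_w\omega$. So $P\sigma_w$ commutes with
the differentials by Section \ref{fibre}. For $w=L^{-1/2}$ we use here that the
class of $\omega_2|_Y$ vanishes in $E^-$. Surjectivity follows from a partition of
unity on $B$ and the description of $\tau'_k$.

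The quotients $\cF_w/\cF_{<w}$ are as follows.
\begin{itemize}
\item In the first and the last lines, we get $\tau_k/\tau_{k-1}$ for the relative
and the absolute complex of $M_2$. When $B$ is a point, the cohomology is
$H^k(Z,\Sigma)$ or $H^k(Z)$.
\item For $w=L^{-1/2}$, we get the complex of the pairs $(\beta,\omega_2|_Y)$. It
is the mapping cone of the inclusion $\tau'_{m/2-1}\subset\cS$, whose cokernel is
$\Omega(B;E^-)$.
\item For $w=L^{1/2}$, we get $\tau'_{m/2}/\cS$. When $B$ is a point, its
cohomology is $K^{m/2}$.
\item For $w=1$ and $m$ odd, we get $\cC$. For $m$ even, we get the direct sum of
$\cC$ and $\{\omega_2\in\tau_{m/2}\mid\omega_2|_Y\in\cS\}/\tau_{m/2-1}$. When $B$ is
a point, the cohomology of the last complex consists of the closed
$\frac m2$-forms which vanish on $\Sigma$, modulo those which are exact on $Z$.
This is $E^{m/2}$.
\end{itemize}
We conclude by reduction to a point.
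\end{proof}

\section{Proof of the spectral convergence.}

Put $T_\eps=(1+\Delta_\eps)^{-1}$ and $T_0=(1+\Delta_0)^{-1}P$.

\subsection{Weak limits.}

\begin{lem}\label{closed}
If $u_\eps\wto u$ and $du_\eps\wto v$, then $u$ and $v$ belong to $\cH_0\oplus\cN$,
$Pu\in\Dom d_0$ and $d_0Pu=Pv$.
\end{lem}

\begin{proof}
Each generator $\psi$ of $\cN$ is a strong limit of forms $d\phi_\eps$ with
$\|\phi_\eps\|\to0$. In case (i), take $\phi_\eps=\eps I_\eps\phi$. In case (ii),
extend $\zeta$ to $\omega_1$ on $M_1$ and to a form $\omega_2$ of vertical degree
$\frac m2-1$ on $M_2$, and take $\phi_\eps=L^{-1/2}J_\eps(\omega_1,0,\omega_2)$. In
case (iii), extend $\zeta$ to $\omega_2\in\tau_{m/2-1}$ and take
$\phi_\eps=-L^{1/2}J_\eps(0,0,\omega_2)$. In the last two cases, $\phi_\eps$ has the
form $w^{-1}J_\eps\omega$ with $\sigma_w\omega=0$ and $\sigma_wd\omega=\psi$, so the
claim follows from Lemma \ref{symbol}(a).

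Stokes' formula on $M_\eps$ now gives
$\int u\wedge\psi=\pm\lim\int du_\eps\wedge\phi_\eps=0$. Hence
$u\in\cH_0\oplus\cN$. The same argument applies to the closed forms $du_\eps$, so
$v\in\cH_0\oplus\cN$.

Next apply Stokes' formula to $u_\eps$ and $w^{-1}J_\eps\omega$, for
$\omega\in\cF_w$. We may suppose that $u_\eps$ has degree $q$. By Lemma
\ref{symbol} and \eqref{pairing}, the limit is
$$\int Pv\wedge\phi=(-1)^{q+1}\int Pu\wedge d_0\phi,\qquad\phi=P\sigma_w\omega .$$
So this identity holds for all $\phi\in\cC\oplus\Omega(B;E)$. It also holds for all
$\phi\in\Dom d_V$ with compact support in $X$, since these are forms on $M_\eps$
for $\eps$ small. It therefore holds on $\cD\oplus\Omega(B;E)$. We conclude by
Proposition \ref{dV}(a) and its analogue for $d_E$.
\end{proof}

\begin{pro}\label{weak}
If $a_\eps\wto a$, then $T_\eps a_\eps\wto T_0a$. If $a_\eps\to a$, then
$T_\eps a_\eps\to T_0a$.
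\end{pro}

\begin{proof}
The operator $d-d^*$ is skew-adjoint. Let $u_\eps=(1\pm(d-d^*))^{-1}a_\eps$. Then
$\|u_\eps\|^2+\|du_\eps\|^2+\|d^*u_\eps\|^2=\|a_\eps\|^2$. Along a subsequence,
$u_\eps$, $du_\eps$ and $d^*u_\eps$ have weak limits $u$, $v$ and $v'$. Apply Lemma
\ref{closed} to $u_\eps$ and to $*u_\eps$. By \eqref{decomp} we get $u\in\cH_0$,
and then $Pv=d_0u$ and $Pv'=d_0^*u$. Thus $u=(1\pm(d_0-d_0^*))^{-1}Pa$, whatever
the subsequence. Since $T_\eps$ is the product of the two resolvents, the first
assertion follows.

If $a_\eps\to a$, two applications of this assertion give
$$\|T_\eps a_\eps\|^2=\langle a_\eps,T_\eps^2a_\eps\rangle\to
\langle a,T_0^2a\rangle=\|T_0a\|^2.$$
This proves the second one.
\end{proof}

\subsection{Compactness.}

\begin{pro}\label{compact}
If $u_\eps\wto0$, and if $du_\eps$ and $d^*u_\eps$ are bounded, then
$\|u_\eps\|\to0$.
\end{pro}

We may suppose that $u_\eps$ has a fixed degree. By the elliptic estimate and
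Rellich's theorem, $u_\eps$ tends to $0$ in $L^2$ on compact subsets of $X$. The
proof has three steps.

\subsubsection{The base is a point.}
Write $u=u_\eps$. After rescaling, Rellich's theorem also applies on compact
subsets of $\wt Z$. So for fixed $\delta<\frac12$, the norm of $u$ outside
$N_\delta=\{\eps/\delta\le r\le\delta\}$ tends to $0$. It suffices to prove that
$\limsup\|u\|^2_{L^2(N_\delta)}\le C\delta$, with $C$ independent of $\delta$.

Let $\chi(r)\in[0,1]$ equal $1$ on $N_\delta$, with support in $N_{2\delta}$ and
$r|d\chi|\le C$. By \eqref{homot},
$$
\int\chi\,|(1-\p)u|^2=\langle\chi u,G\,du\rangle+\langle d^*(\chi u),Gu\rangle
\le C\delta+C\|u\|_{L^2(N_{2\delta}\setminus N_\delta)},
$$
and the last term tends to $0$.

Now write $\p u=f+dr\wedge e$. Put $c=f(1)$ if $s\ge0$, and $c=f(\eps)$ if $s<0$.
By \eqref{CS},
$$|f(r)-c|^2\le Cr^{-s}\qquad(\eps\le r\le1).$$
So $f-c$ has squared norm $O(\delta)$ on $N_\delta$ and $O(1)$ on the neck. In
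particular $|c|^2\int_\eps^1r^sdr$ is bounded. If $s\neq-1$, the part of this
integral over $N_\delta$ is at most $C\delta$ times the whole. If $s=-1$, the degree
of $f$ is $\frac m2$. Testing $u_\eps\wto0$ against the harmonic forms in
$\cH_{\log}$ then gives
$$
L^{1/2}c+O(L^{-1/2})=L^{-1/2}\int_\eps^1f(r)\,\frac{dr}r\longrightarrow0 .
$$
Hence the squared norm $L|c|^2$ of $c$ on the neck tends to $0$. The term
$dr\wedge e$ is treated by applying the same argument to $*u$.

\subsubsection{Products with a flat torus.}
Suppose that $M_\eps$ is the Riemannian product of a flat torus and a family of the
first step. Expand $u_\eps=\sum e^{i\xi\cdot x}dx^I\wedge u_{\xi,I}$. Up to a
constant factor, $\|du_\eps\|^2+\|d^*u_\eps\|^2$ equals
$$\sum_{\xi,I}\Big(|\xi|^2\|u_{\xi,I}\|^2+\|du_{\xi,I}\|^2+\|d^*u_{\xi,I}\|^2\Big).$$
The high frequencies are therefore uniformly small, and each coefficient tends to
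$0$ by the first step.

\subsubsection{The general case.}
Choose a finite partition of unity $\sum\varphi_j^2=1$ in which $\varphi_0$ has
compact support in $X$, and the other functions have the form $\chi(r)\,\pi^*\psi$.
Here $\chi=1$ for $r\le\frac12$ and on $M_2$, $\chi$ vanishes near $M_1$, and $\psi$
is supported in a small ball $U$ of $B$. We know that $\|\varphi_0u_\eps\|\to0$. For
$j\ne0$, put $a_\eps=\varphi_ju_\eps$ and $b_\eps=*a_\eps$. Then $a_\eps\wto0$, the
forms $da_\eps$ and $db_\eps$ are bounded, and
$$\|\varphi_ju_\eps\|^2=\int a_\eps\wedge b_\eps .$$

A trivialization over $U$ allows us to regard $a_\eps$ and $b_\eps$ as forms on a
product $M'_\eps$ of the second step, whose two parts are copies of the product of
a torus with $Z$. The integral is unchanged. The bounds on $a_\eps$, $b_\eps$,
$da_\eps$ and $db_\eps$ persist, since the two metrics are uniformly equivalent.

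We also have $a_\eps\wto0$ on $M'_\eps$. Indeed, weak convergence to $0$ means that
$\int a_\eps\wedge I_\eps v\to0$ for a dense set of $v$, and $I_\eps$ depends only on
the horizontal distribution, not on the metrics. Changing the distribution adds
terms of lower vertical degree to $I_\eps v$. Their norm is $O(\eps)$ if $v$ has
compact support in $\wt M_2$, and $O(L^{-1/2})$ if $v\in\cH_{\log}$.

From now on we use the metric of $M'_\eps$. Let $\theta=T_\eps a_\eps$. By
Proposition \ref{weak}, $\theta\wto0$, so $\|\theta\|\to0$ by the second step. It
follows that
$$
\|d\theta\|^2+\|d^*\theta\|^2\le\langle a_\eps,\theta\rangle\to0,\qquad
\|d^*d\theta\|^2=\langle d\theta,\Delta_\eps T_\eps\,da_\eps\rangle\to0 .
$$
Since $a_\eps=\theta+d^*d\theta+dd^*\theta$, Stokes' formula gives
$$
\int a_\eps\wedge b_\eps=\int(\theta+d^*d\theta)\wedge b_\eps
\pm\int d^*\theta\wedge db_\eps\longrightarrow0 .
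$$
This proves Proposition \ref{compact}. \qed

\subsection{End of the proof of Theorem \ref{A}.}

If $a_\eps\wto0$, then $\|T_\eps a_\eps\|\to0$ by Propositions \ref{weak} and
\ref{compact}. Writing $a_\eps=I_\eps a+(a_\eps-I_\eps a)$, we deduce that
\begin{equation}\label{ws}
a_\eps\wto a\quad\Longrightarrow\quad T_\eps a_\eps\to T_0a .
\end{equation}

The operator $T_0$ is compact. Indeed, let $a_j$ tend weakly to $0$ in the separable
space $\cH$. Choose $\eps_j\to0$ so fast that $I_{\eps_j}a_j\wto0$ and
$\|T_0a_j\|\le\|T_{\eps_j}I_{\eps_j}a_j\|+1/j$. Then \eqref{ws} gives $T_0a_j\to0$.

Any bounded sequence $a_\eps$ has a subsequence with a weak limit $a$. Along it,
$T_\eps a_\eps$ and $I_\eps T_0I_\eps^*a_\eps$ both converge strongly to $T_0a$. Hence
$\|T_\eps-I_\eps T_0I_\eps^*\|\to0$.

Finally, $T_0$ is a norm limit of its spectral truncations of finite rank, and
$I_\eps$ is asymptotically isometric on each finite dimensional subspace. All these
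operators preserve the degree. The min-max formula gives the convergence of the
eigenvalues. \qed

\section{Harmonic forms and small eigenvalues.}

\subsection{The spectral sequence.}\label{sequence}

Let $\sH_w$ be the cohomology of $\cF_w/\cF_{<w}$. If $x\in\cF_w$ and
$dx\in\cF_{<w}$, we write $[x]_w$ for the class of $x$. Let $\Pi_0$ be the orthogonal
projection of $\cH$ onto $\Ker\Delta_0$. By Lemma \ref{symbol}(b) and Proposition
\ref{dV}(b), the map $[x]_w\mapsto\Pi_0\sigma_wx$ identifies $\sH_w$ with the part
of weight $w$ of $\Ker\Delta_0$. Thus $\Ker\Delta_0$ is the orthogonal sum of the
$\sH_w$.

For any function $v=\eps^aL^c$, let $\cF_v$ and $\cF_{<v}$ be the sums of the
$\cF_w$ with $w\le v$ and with $w<v$. For a rate $\gamma$, put
\begin{align*}
\sC^w_\gamma&=\{[x]_w\mid x\in\cF_w,\ dx\in\cF_{\gamma w}\},\\
\sR^w_\gamma&=\{[dy]_w\mid y\in\cF_{<w/\gamma},\ dy\in\cF_w\},
\end{align*}
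and define
$$\sP_\gamma=\bigoplus_w\sC^w_\gamma/\sR^w_\gamma,\qquad
d_\gamma[x]_w=[dx]_{\gamma w}.$$
This is the usual spectral sequence of a filtered complex, indexed by the quotients
of the weights. For the largest rate, $\sP_\gamma=\Ker\Delta_0$. The cohomology of
$(\sP_\gamma,d_\gamma)$ is the page of the next smaller rate. After the last rate
there remains a page $\sP_\infty$, which is represented by closed elements of $\cF$.
We identify $\sC^w_\gamma/\sR^w_\gamma$ with the orthogonal complement of
$\sR^w_\gamma$ in $\sC^w_\gamma$.

\subsection{Proof of Theorem \ref{B}.}

For each rate $\gamma$, choose a singular value decomposition of $d_\gamma$:
$$
d_\gamma\xi_i=\mu_i\eta_i,\qquad \mu_i>0,\quad\xi_i\in\sH_{w_i},\quad
\eta_i\in\sH_{\gamma w_i},
$$
with orthonormal vectors of pure degree. Write $\gamma_i=\gamma$ for these indices.
The next page is the orthogonal complement of these vectors in $\sP_\gamma$. So all
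the $\xi_i$ and $\eta_i$, together with an orthonormal basis $\zeta_j\in\sH_{v_j}$ of
$\sP_\infty$, form an orthonormal basis of $\Ker\Delta_0$.

We lift this basis to $\cF$. Choose closed elements $z_j\in\cF_{v_j}$ of class
$\zeta_j$. Choose $x_i\in\cF_{w_i}$ of class $\xi_i$, with
$dx_i\in\cF_{\gamma_iw_i}$. The class of $dx_i$ is $\mu_i\eta_i$ modulo
$\sR_{\gamma_i}^{\gamma_iw_i}$. By the definition of this space, we can subtract from
$x_i$ an element of $\cF_{<w_i}$ so that the class is exactly $\mu_i\eta_i$. Put
$y_i=dx_i/\mu_i$.

Fix $\lambda>0$ below the first positive eigenvalue of $\Delta_0$, and let $\Pi_\eps$
be the spectral projector of $\Delta_\eps$ for $[0,\lambda]$. By Theorem \ref{A}, for
$\eps$ small its rank is $\dim\Ker\Delta_0$. Moreover $\Pi_\eps=\Phi(T_\eps)$ and
$\Pi_0=\Phi(T_0)$ for one continuous function $\Phi$ with $\Phi(0)=0$. Approximating
$\Phi$ by polynomials, we see that $a_\eps\to a$ implies $\Pi_\eps a_\eps\to\Pi_0a$.
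By Lemma \ref{symbol}(a), the forms
$$
\hat x_i=\frac{\Pi_\eps J_\eps x_i}{w_i},\qquad
\hat y_i=\frac{\Pi_\eps J_\eps y_i}{\gamma_iw_i},\qquad
\hat z_j=\frac{\Pi_\eps J_\eps z_j}{v_j}
$$
converge strongly to $\xi_i$, $\eta_i$ and $\zeta_j$. They are therefore a basis of
$\Im\Pi_\eps$ whose Gram matrix tends to the identity.

Both $\Pi_\eps$ and $J_\eps$ commute with $d$. So we have, without any error term,
$$d\hat x_i=\mu_i\gamma_i(\eps)\,\hat y_i,\qquad d\hat y_i=0,\qquad d\hat z_j=0 .$$
Multiplying the inner product by a factor $1+o(1)$ multiplies each singular value by
$1+o(1)$. Hence the non-zero singular values of $d$ on the $q$-forms of $\Im\Pi_\eps$
are the $(1+o(1))\mu_i\gamma_i(\eps)$ with $\deg\xi_i=q$. Their squares are the
eigenvalues of $\Delta_\eps$ in $(0,\lambda]$ on coexact $q$-forms. \qed

\subsection{Isolated singularities.}

We prove Corollary \ref{C}. The map $*d$ identifies the coexact spectra of degrees
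$p$ and $n-p$, so we suppose that $p\le n/2$. Since $B$ is a point, $E^k$ lies in
degree $k$.

A differential $d_\gamma$ raises the degree by one and strictly lowers the weight. In
degree $p$, it can therefore only start from the cohomology of $X$. It can only end in
$E^{p+1}$ if $p<\frac{n-1}2$, and in $E^-$ if $p=\frac{n-1}2$. It has no possible
target if $p=\frac n2$. For the same reason, no other differential meets these sources
and targets. The squared rates are $\eps^{n-1-2p}$ and $L^{-1}$.

For $p<n/2$ we have $H^p(\cC)=H^p(M_1)$. Let $a$ be a closed $p$-form on $M_1$. If
$p<\frac{n-1}2$, extend $a|_\Sigma$ to a form $\omega_2$ on $Z$. Then
$d(a,0,\omega_2)=(0,0,d\omega_2)$, whose class is the coboundary of $a|_\Sigma$. If
$p=\frac{n-1}2$, then $d(a,0,0)=(0,-a|_\Sigma,0)$, whose class is that of $a|_\Sigma$
modulo $K^p$. In both cases $\|d_\gamma a\|^2=Q(a)$, and $Q(a)=0$ if and only if the
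class of $a|_\Sigma$ lies in $K^p$. So $Q$ has rank $\nu_p$, and Theorem \ref{B} gives
the result. \qed

\subsection{Some examples.}

\subsubsection{Spheres.}
Following \cite[Section 5.2]{AT}, let $B$ be a point and cut $\Sphere^{n_1+n_2+1}$
into
$$M_1=D^{n_1+1}\times\Sphere^{n_2},\qquad M_2=\Sphere^{n_1}\times D^{n_2+1},
\qquad 1\le n_2\le n_1 .$$
If $n_2<n_1$, then $\nu_{n_2}=1$, and the other $\nu_p$ with $p<n/2$ vanish. The small
eigenvalue has order $\eps^{n_1-n_2-1}$ if $n_1\geq n_2+2$, and order $1/|\log\eps|$
if $n_1=n_2+1$. If $n_1=n_2$ there is no small eigenvalue, so this case has to be left
out of the example of \cite{AT}.

\subsubsection{A Dehn twist.}
The following order cannot occur for an isolated singularity. Let $B=\R/\ell\Z$ and
$Z=[0,1]_y\times(\R/\Z)_\theta$. Let $\kappa(y)$ be a smooth function equal to $0$ near
$y=0$ and to $1$ near $y=1$. For an integer $k\ne0$, let $M_2$ be the quotient of
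$\R\times Z$ by
$$(x,y,\theta)\mapsto(x+\ell,\,y,\,\theta-k\kappa(y)).$$
Let $M_1$ be the product of $B$ and an annulus, glued so that $M$ is a Heisenberg
manifold. We take the product metric on $Y=B\times\Sigma$, with both circles of length
$2\pi$.

Here $E=E^+\oplus E^-$, each summand is a trivial line bundle, and $\cC$ computes
$H^*(\Sphere^1\times\Sphere^2)$. In degrees $0$ to $3$, the dimensions of
$\Ker\Delta_0$ are $1,3,3,1$, while the Betti numbers of $M$ are $1,2,2,1$. So there is
exactly one small eigenvalue $\lambda(\eps)$ on coexact forms, and it occurs in degree
one. Consider
$$
\omega=\Big(d\theta,\,0,\,d\big(\theta+\tfrac k\ell x\kappa\big)\Big)\in\cF_{L^{1/2}},
\qquad
d\omega=\big(0,\,\tfrac k\ell\,\kappa\,dx,\,0\big)\in\cF_{L^{-1/2}} .
$$
Their classes in $H^0(B;E^+)$ and $H^1(B;E^-)$ have squared norms $\ell/\pi$ and
$\pi k^2/\ell$. The second class is not killed on an earlier page, because the only
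class of degree one on $X$ is $dx$, which is closed on $M$. By Theorem \ref{B},
$$\lambda(\eps)\sim\frac{\pi^2k^2}{\ell^2\,|\log\eps|^2}.$$

\end{document}
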